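\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Weak porosity and $A_1$]{Weakly porous sets and $A_1$ distance weights:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25 (28A75, 28A80)}
\keywords{Muckenhoupt weight, weak porosity, distance function, Vitali covering}

\begin{document}

\begin{abstract}
Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas proved that a nonempty set
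$E\subsetneq\R^n$ is weakly porous exactly when $\dist(\cdot,E)^{-\alpha}$ is an
$A_1$ weight for some $\alpha>0$. We give a short, self-contained proof with
explicit constants. The main implication follows from the intermediate value
theorem, the elementary Vitali covering lemma and a geometric series. Neither a
doubling estimate for the largest hole nor any theory of weights or BMO is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subsetneq\R^n$ be nonempty and let $\alpha>0$. This note concerns the
question of when
\[
w_\alpha(x)=\dist(x,E)^{-\alpha},\qquad x\in\R^n,
\]
is a Muckenhoupt $A_1$ weight. For porous sets the admissible exponents were found
in~\cite{DILTV}. Porosity is not necessary, however. On the unit circle,
Vasin~\cite{Vasin} identified the right condition, called \emph{weak porosity}, and
Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas \cite[Theorem~1.1]{ALMV} extended
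the condition and the characterization to $\R^n$. Our purpose is to give a simpler
proof of their theorem, in the following quantitative form. The definitions are
recalled in Sections~\ref{s.prelim} and~\ref{s.wp}.

\begin{theorem}\label{t.main}
A nonempty set $E\subsetneq\R^n$ is weakly porous if and only if $w_\alpha\in A_1$
for some $\alpha>0$. More precisely, the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] If $\alpha>0$ and $w_\alpha\in A_1$, then $E$ is weakly porous
with constants
\[
c=\tfrac12,\qquad \delta=(4\sqrt n)^{-n}\bigl(2[w_\alpha]_{A_1}\bigr)^{-n/\alpha}.
\]
\item[\textup{(ii)}] If $E$ is weakly porous with constants $0<c,\delta<1$, and
\begin{equation}\label{e.constants}
\eta=\frac{\delta^{1/n}}{9\sqrt n},\qquad \theta=\frac{10^n}{10^n+c},
\end{equation}
then $w_\alpha\in A_1$ and $[w_\alpha]_{A_1}\le(\eta^\alpha-\theta)^{-1}$ whenever
$0<\alpha<\log\theta/\log\eta$.
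\end{enumerate}
\end{theorem}

The substance of the theorem is part~(ii), and we know of three earlier approaches
to it. The proof in~\cite{ALMV} first uses a chain of intermediate cubes to show
that the size of the largest hole in a cube is doubling. It then builds two
recursive families of dyadic cubes, shows that one of them exhausts the complement
of $\overline E$, and bounds a weighted sum over its generations by induction.
Mudarra~\cite{Mudarra} carried this scheme over to metric measure spaces. In spaces
of homogeneous type, Aimar, G\'omez and G\'omez Vargas~\cite{AGG} use Whitney
coverings instead of dyadic cubes. The doubling of holes is a hypothesis in their
result, so in $\R^n$ it still has to be proved first. Finally, Pasquariello and
Uriarte-Tuero~\cite{PU} obtain the theorem from a sparse domination formula for
medians, a resulting characterization of BLO, and the correspondence between BLO
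and $A_1$.

The simplification here comes from the choice of cubes. The doubling of holes is
needed when the hypothesis is applied in a dyadic or Whitney cube, while the known
large hole lies in a bigger cube. We apply the hypothesis only in cubes where the
supremum of $\dist(\cdot,E)$ is \emph{exactly} a prescribed number $t$. Such cubes
exist by continuity, and they can be found inside the cube on which the $A_1$
condition is being tested. In each of them a fixed proportion of the points
satisfy $\eta t<\dist(x,E)\le t$. The Vitali lemma then shows that passing from the
$t$-neighborhood of $E$ to the $\eta t$-neighborhood reduces the measure by the
factor $\theta$, and summing a geometric series ends the proof.

The covering idea is classical. It is that of the ``growing ink spots'' lemma of
Krylov and Safonov~\cite{KS}; see Imbert and Silvestre~\cite{IS} for a version based
on the Vitali lemma. For weakly porous sets, the closest earlier arguments are the
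covering proof in~\cite{AGG} and the exponential decay estimate on the line in
\cite[Lemma~4.3]{AGGM}. The comparison between the largest hole and the supremum of
the distance is also known; see \cite[Sections~4 and~5]{ALMV} and~\cite{PU}. Our
proof of part~(i) is the Chebyshev argument of \cite[Lemma~4.1]{ALMV}, run on a
single dyadic generation. The contribution of this note is the direct route from
the definition to the decay estimate in Lemma~\ref{l.decay}. None of the results
just cited is used in the proof. The further theorems of~\cite{ALMV}, on the exact
range of exponents, are not treated here.

Section~\ref{s.prelim} fixes the notation and contains the covering lemma. In
Section~\ref{s.wp} we translate weak porosity into a statement about the distance
function. Parts~(i) and~(ii) of Theorem~\ref{t.main} are proved in
Sections~\ref{s.nec} and~\ref{s.suf}, respectively.

\section{Preliminaries}\label{s.prelim}

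We write $|A|$ for the Lebesgue measure of $A\subset\R^n$. A \emph{cube} is a set
$Q=\prod_{i=1}^n[a_i,a_i+\ell)$ with side length $\ell(Q)=\ell>0$, and $\lambda Q$
is the concentric cube of side length $\lambda\ell(Q)$. The \emph{dyadic subcubes}
of $Q$ are $Q$ itself and the cubes obtained from it by repeated bisection of the
sides.

The nonempty set $E\subsetneq\R^n$ is fixed from now on, and it need not be closed.
We put
\[
d(x)=\dist(x,E),\qquad h(Q)=\sup_{x\in Q}d(x).
\]
The function $d$ is $1$-Lipschitz, and $w_\alpha=d^{-\alpha}$ takes values in
$(0,\infty]$.

\begin{definition}
Let $w$ be locally integrable and positive almost everywhere in $\R^n$. Then
$w\in A_1$ means that, for some constant $K$ and all cubes $Q$,
\[
\frac1{|Q|}\int_Q w\,dx\le K\essinf_Q w.
\]
The least such $K$ is denoted by $[w]_{A_1}$; it is at least $1$.
\end{definition}

Since $d$ is continuous, $\essinf_Q w_\alpha=h(Q)^{-\alpha}$. Thus the $A_1$
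inequality for $w_\alpha$ reads
\begin{equation}\label{e.A1}
\int_Q d^{-\alpha}\,dx\le K\,h(Q)^{-\alpha}|Q|.
\end{equation}

Our only tool is the Vitali covering lemma, whose usual proof we include.

\begin{lemma}\label{l.vitali}
Every family $\mathcal Q$ of cubes contained in a cube $P$ has a countable subfamily
$\mathcal R$ of pairwise disjoint cubes such that the cubes $5R$, $R\in\mathcal R$,
cover $\bigcup_{Q\in\mathcal Q}Q$.
\end{lemma}

\begin{proof}
For $j=0,1,2,\ldots$ in turn, select cubes of $\mathcal Q$ with side length in
$(2^{-j-1}\ell(P),2^{-j}\ell(P)]$, each disjoint from all cubes selected before, for
as long as possible. Every stage is finite because $|P|<\infty$. Each
$Q\in\mathcal Q$ meets a selected cube $R$ with $\ell(Q)<2\ell(R)$, and then
$Q\subset 5R$.
\end{proof}

\section{Weakly porous sets}\label{s.wp}

A cube is called \emph{free} if it does not meet $E$. When a cube $Q$ has a free
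dyadic subcube, $\M(Q)$ denotes one of largest side length. The following
definition is the one in \cite[Definition~3.1]{ALMV}.

\begin{definition}\label{d.wp}
The set $E$ is \emph{weakly porous} with constants $0<c,\delta<1$ if every cube $Q$
has finitely many pairwise disjoint free dyadic subcubes $Q_1,\ldots,Q_N$ with
\[
|Q_k|\ge\delta|\M(Q)|\quad\text{for all }k,
\qquad\text{and}\qquad
\sum_{k=1}^N|Q_k|\ge c|Q|.
\]
\end{definition}

Weak porosity forces $d$ to be comparable to its supremum on a fixed proportion of
every cube. This is the only consequence of the definition that we need.

\begin{lemma}\label{l.density}
Let $E$ be weakly porous with constants $c,\delta$, and let $\eta$ be as
in~\eqref{e.constants}. Then every cube $Q$ satisfies $h(Q)>0$ and
\begin{equation}\label{e.density}
|\{x\in Q: d(x)>\eta\,h(Q)\}|\ge 2^{-n}c\,|Q|.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\ell(\M(Q))$. We first note that
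\begin{equation}\label{e.hole}
h(Q)\le d(x)+2\sqrt n\,m\qquad\text{for all }x\in Q.
\end{equation}
If $Q$ is free, this holds because $m=\ell(Q)$ and $d$ is $1$-Lipschitz. Otherwise
$Q$ is the union of its dyadic subcubes of side length $2m$. All of these meet $E$,
so that $h(Q)\le2\sqrt n\,m$.

Take $Q_1,\ldots,Q_N$ from Definition~\ref{d.wp}, and let $x\in\frac12Q_k$. As $Q_k$
is free, we have $d(x)\ge\ell(Q_k)/4\ge\delta^{1/n}m/4>0$. Hence $h(Q)>0$, and
\eqref{e.hole} gives
\[
h(Q)\le\bigl(1+8\sqrt n\,\delta^{-1/n}\bigr)d(x)<\eta^{-1}d(x).
\]
The cubes $\frac12Q_k$ are disjoint and have total measure at least $2^{-n}c|Q|$,
which proves~\eqref{e.density}.
\end{proof}

\section{$A_1$ implies weak porosity}\label{s.nec}

For this direction it suffices to look at one sufficiently fine generation of
dyadic subcubes.

\begin{proof}[Proof of Theorem~\ref{t.main}\,\textup{(i)}]
Let $K=[w_\alpha]_{A_1}$ and fix a cube $Q$. Local integrability gives a point of
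$Q$ where $d>0$, and small dyadic subcubes containing this point are free. Thus
$m=\ell(\M(Q))$ is defined. Evaluating $d$ at the center of $\M(Q)$ shows that
$h(Q)\ge m/2$.

Put $\tau=(2\sqrt n)^{-1}(2K)^{-1/\alpha}<1$ and choose $j\in\N$ with
$\tau/2<2^{-j}\le\tau$. Divide $Q$ into its dyadic subcubes of side length
$2^{-j}m$, and let $Z$ be the union of those that meet $E$. Then
$d\le\sqrt n\,\tau m$ on $Z$, so \eqref{e.A1} yields
\[
|Z|\le(\sqrt n\,\tau m)^\alpha\int_Q d^{-\alpha}\,dx
\le K(2\sqrt n\,\tau)^\alpha|Q|=\tfrac12|Q|.
\]
The remaining subcubes are free and fill at least half of $Q$. Each has measure
$2^{-jn}m^n\ge(\tau/2)^n|\M(Q)|$, so Definition~\ref{d.wp} holds with $c=1/2$ and
$\delta=(\tau/2)^n$.
\end{proof}

\section{Weak porosity implies $A_1$}\label{s.suf}

In this section $E$ is weakly porous with constants $c,\delta$, and
$\eta,\theta\in(0,1)$ are given by~\eqref{e.constants}. We fix an arbitrary cube $P$
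and write
\[
\mu(t)=|\{x\in P: d(x)\le t\}|,\qquad t\ge0.
\]

\begin{lemma}\label{l.decay}
If $0<t\le h(P)$, then $\mu(\eta t)\le\theta\,\mu(t)$.
\end{lemma}

\begin{proof}
Let $x\in P$ with $d(x)\le\eta t$. For $0<s\le1$, the cube $(1-s)x+sP$ contains $x$
and, by convexity, lies in $P$. The supremum of $d$ over this cube is
\[
\varphi(s)=\sup_{y\in P}d\bigl((1-s)x+sy\bigr).
\]
This formula defines a $\diam(P)$-Lipschitz function on $[0,1]$, with
$\varphi(0)=d(x)<t\le h(P)=\varphi(1)$. By the intermediate value theorem, there is
a cube $Q_x$ such that
\[
x\in Q_x\subset P\qquad\text{and}\qquad h(Q_x)=t.
\]

Apply Lemma~\ref{l.vitali} to the cubes $Q_x$, and let $\mathcal R$ be the resulting
disjoint subfamily. Put $S=\{y\in P:\eta t<d(y)\le t\}$. Every $R\in\mathcal R$
satisfies $R\subset P$ and $h(R)=t$, so $|R\cap S|\ge2^{-n}c|R|$
by~\eqref{e.density}. Therefore
\[
\mu(\eta t)\le5^n\sum_{R\in\mathcal R}|R|
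\le\frac{10^n}{c}\sum_{R\in\mathcal R}|R\cap S|
\le\frac{10^n}{c}\,|S|
=\frac{10^n}{c}\bigl(\mu(t)-\mu(\eta t)\bigr).
\]
Solving for $\mu(\eta t)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}\,\textup{(ii)}]
Write $h=h(P)$, which is positive by Lemma~\ref{l.density}. Lemma~\ref{l.decay} gives
$\mu(\eta^kh)\le\theta^k|P|$ for all $k\ge0$, and in particular $\mu(0)=0$. Hence the
sets $\{x\in P:\eta^{k+1}h<d(x)\le\eta^kh\}$, $k\ge0$, cover almost all of $P$. The
assumption on $\alpha$ says that $\theta<\eta^\alpha$, and so
\[
\int_P d^{-\alpha}\,dx
\le\sum_{k=0}^\infty(\eta^{k+1}h)^{-\alpha}\,\theta^k|P|
=\frac{h^{-\alpha}|P|}{\eta^\alpha-\theta}.
\]
Since $P$ was arbitrary, $w_\alpha$ is locally integrable and satisfies~\eqref{e.A1}
with $K=(\eta^\alpha-\theta)^{-1}$.
\end{proof}

This completes the proof of Theorem~\ref{t.main}. We close with two comments on its
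relation to other arguments.

\begin{remark}
A doubling estimate of the kind that starts the proof in~\cite{ALMV} is now a
consequence of the theorem. For cubes $Q\subset P$, inequality~\eqref{e.A1} gives
\[
h(Q)^{-\alpha}|Q|\le\int_P d^{-\alpha}\,dx\le K\,h(P)^{-\alpha}|P|,
\]
that is, $h(P)\le(K|P|/|Q|)^{1/\alpha}h(Q)$.
\end{remark}

\begin{remark}
By~\eqref{e.density}, the supremum of $d$ over any cube is at most a constant times
its average there. In other words, $d$ lies in the class $RH_\infty$ studied by
Cruz-Uribe and Neugebauer~\cite{CN}. One could therefore also obtain $w_\alpha\in A_1$
for some $\alpha>0$ from Lemma~\ref{l.density} and the theorem of Coifman and
Fefferman~\cite{CF} that a weight satisfying a reverse H\"older inequality belongs
to some $A_p$. That route moves the main step into the theory of $A_\infty$ weights,
which Lemma~\ref{l.decay} allows us to avoid.
\end{remark}

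\end{document}
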